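# On the Exact Variance and Classical Simulability of Learning Matrix Product States Variationally

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the variance of the objective functions used to train the matrix product state ansatz, for every input state, subcircuit width and number of layers. For the global observable we find the exact worst-case decay exponent, which corrects a published bound. For the local observable we give an exact formula, bounds that match up to universal constants on product inputs, and a necessary and sufficient condition for the absence of barren plateaus. We also locate the threshold for the existence of an effective subspace and show that trainability persists well beyond it. On both sides of this threshold, the local objective can be estimated on average in polynomial classical time from single-qubit measurements of the input.

## 1 Introduction

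Present quantum devices run short circuits most reliably, and this has made Variational Quantum Algorithms (VQAs) a common way to use them. A VQA measures an objective function on the device while a classical optimizer adjusts the circuit. Whether the optimizer can get started depends on the variance of the objective at a random initial point. If that variance is exponentially small, exponentially many measurements are needed.

One application is to learn a cheap circuit that prepares a given state. The Matrix Product State (MPS) ansatz, a staircase of $k$-qubit subcircuits on $n$ qubits, suits weakly entangled targets. Basheer, Feng, Ferrie, Li and Pashayan [1] analysed one layer of it. For the global observable they stated the variance bound $h_1(\sigma)/4^{n-k-1}$, where $h_1$ measures the sparsity of the target $\sigma$ and equals $1$ on product states. For the local observable they gave the lower bound

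$$\frac{1}{n(2^{2k+1}+4)}-\frac{h_2(\sigma)}{2n},$$

where $h_2$ is the trace-norm distance to the product states. This bound is already vacuous for a target containing one Bell pair. They also reported numerical evidence of an effective subspace, meaning a small subspace that holds most of the evolved observable. Four problems were left open: general inputs, several layers, a theory of effective subspaces, and a classical simulation with guarantees.

This work answers the first three, and the fourth in the average case. For $L$ layers, the contributions are as follows.

1. **Global observable.** Product inputs maximize the variance, and we compute its exact exponent for every $k$ and $L$. The exponent shows that the bound in [1] is false as stated. Its qualitative conclusion holds for all inputs.
2. **Local observable.** We express the variance exactly through the purities of intervals of the input. For inputs with bounded entanglement across cuts and $n\gtrsim kL$, it is
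$$\Theta\!\left(\frac{r^{2L}}{n\sqrt L}+\frac{r^{L}}{n^2}\right),\qquad r=\frac{3\cdot 2^k}{4^k+2}.$$
For arbitrary inputs we characterize when it is inverse polynomial and when it is exponentially small.
3. **Effective subspaces and simulation.** An effective subspace for the last qubit's observable exists if and only if $L4^k=\mathcal O(\log n)$, whereas trainability needs only $kL=\mathcal O(\log n)$. Average-case simulation takes polynomial time for all $k$ and $L$.

All results are analytical.

## 2 Related Works

Gradient scaling for tensor-network circuits with a product input was studied in [2, 3]. The closest result for several layers is by Zhang, Liu and Zhang [4], who bound gradient variances from below by sums over paths through the circuit. Their explicit bound, for input $|\mathbf 0\rangle$, carries the factor $4^{-k^2L}$ here and has no matching upper bound. Napp [5] gives two-sided bounds for brickwork circuits with a product input, with unspecified constants in the exponents. The dependence on an entangled input was analysed in [6, 7] through marginals on small light cones, but light cones of the MPS ansatz can cover the whole chain. The bounds of [8] allow general inputs and are evaluated by sampling. That global observables cause barren plateaus is known qualitatively in wide generality [5, 6]. What is new in our first theorem is the exact exponent for every depth.

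Our proofs build on the domain-wall description of second moments [9, 10]. For $k=2$, the single-cut transfer matrix and the rate $r=2/3$ are known from work of Žnidarič and Bensa [11, 12], who also treat several cuts for product inputs. Free-fermion structure in purity dynamics goes back to [13]. Determinants for non-crossing walks and Pfaffians for annihilating walks are classical [14, 15], and the influence of open boundaries on second moments is discussed in [16]. We show that this structure holds for overlapping gates of any width, and we use it to obtain estimates uniform in $n$, $k$, $L$ and the input. The one-layer value in Theorem 1(a) is the known second moment of a random MPS amplitude [17]. The passage from cost variance to gradient variance follows Miao and Barthel [18].

Effective subspaces were introduced by Cerezo et al. [19] to explain why trainable models tend to be simulable. They also construct a contrived exception. Angrisani et al. [20] simulate general locally scrambling circuits on average, with a stated running time of $n^{\mathcal O(\log(1/\epsilon))}$. Our estimator adapts theirs by truncating the spatial extent of Pauli operators instead of their weight. Recent results on local minima of MPS [21] and on non-variational MPS learning [22] address complementary questions.

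## 3 Background

Qubits are numbered $1,\dots,n$ and *cuts* are numbered $0,\dots,n$, with cut $x$ lying after qubit $x$. We write $(x,y]=\{x+1,\dots,y\}$ and $[j]=2^j-2^{-j}$. The symbol $\log$ has base $2$.

### Quantum Computing

States may be pure or mixed. The marginal of $\sigma$ on a set $A$ is $\sigma_A$, and $\langle P\rangle_\sigma=\operatorname{tr}(P\sigma)$ for a Pauli operator $P$. For $x\le y$, the *excess purity* is

$$\Delta_\sigma(x,y)=\operatorname{tr}\sigma_{(x,y]}^2-2^{x-y}=2^{x-y}\sum_{P\ne\mathbb 1,\ \operatorname{supp}P\subseteq(x,y]}\langle P\rangle_\sigma^2 .\tag{1}$$

We extend it to an antisymmetric matrix indexed by cuts.

### MPS Ansatz

Let $2\le k\le n$ and $T=n-k+1$. A *layer* applies blocks $t=1,\dots,T$ in this order, with block $t$ acting on qubits $t,\dots,t+k-1$. The ansatz $C=C(\boldsymbol\theta)$ consists of $L$ layers. The case $L=1$ is the ansatz of [1], up to the numbering of qubits. As in [1], we assume throughout that random initialization makes the blocks independent unitary $2$-designs.

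The results involve the quantities

$$a=\frac{[k-1]}{[k]},\qquad b=\frac{[1]}{[k]},\qquad r=\frac{b}{1-a}=\frac{3\cdot2^k}{4^k+2},\qquad \kappa(q)=\frac{b^2}{1+a^2-2a\cos q}.$$

They satisfy $\frac25\le a<\frac12$, $\;2^{-k}\le b\le2^{1-k}$ and $2^{-k}\le r\le2^{-k/4}$.

### State Approximation Using MPS Ansatz

To approximate $\sigma$ by $C^\dagger|\mathbf 0\rangle$, one maximizes $f_{\sigma,W}(\boldsymbol\theta)=\operatorname{tr}(WC\sigma C^\dagger)$. The *global* choice is $W=|\mathbf 0\rangle\langle\mathbf 0|$. The *local* choice is

$$O=\frac1n\sum_{i=1}^n|0\rangle\langle0|_i=\frac12+\frac1{2n}\sum_{i=1}^nZ_i .$$

## 4 Trainability

This section treats the objective functions first and their derivatives second. Proofs are in the Appendix.

### Cost Concentration

**Definition 1.** An objective $f$ exhibits *cost concentration* if $\operatorname{Var}f=2^{-\Omega(n)}$.

We begin with the global observable.

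**Theorem 1.** Let $V_{n,k,L}=\max_\sigma\operatorname{Var}f_{\sigma,|\mathbf 0\rangle\langle\mathbf 0|}$.

(a) The maximum is attained at every pure product state, and

$$V_{n,k,L}\le V_{n,k,1}=\frac{2}{2^k(2^k+1)}\left(\frac{2^k+2}{4(2^k+1)}\right)^{n-k}-4^{-n}\le2\left(\frac3{10}\right)^n .$$

(b) For fixed $k$ and $L$, we have $\lim_{n\to\infty}V_{n,k,L}^{1/n}=e^{\varphi}/4$, where

$$\varphi=\frac1{2\pi}\int_0^\pi\ln\left(1+\frac19\cot^2\!\left(\frac q2\right)\kappa(q)^L\right)dq .$$

Since $\varphi>0$, the variance on product states decays more slowly than $4^{-n}$. Theorem 1 of [1] therefore fails for each fixed $k$ once $n$ is large. For example, take $k=2$, $L=1$ and $\sigma=|\mathbf 0\rangle\langle\mathbf 0|$. The variance is $4^{-n}\big(\frac{10}9(\frac65)^n-1\big)$, which exceeds the stated bound $64\cdot4^{-n}$ for $n\ge23$. Part (a) restores cost concentration and removes the sparsity assumption.

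For the local observable, define an $(n+1)\times(n+1)$ matrix $K$ through $v'=Kv$, where $v'(0)=v(0)$ and

$$\begin{aligned}v'(x)&=a\,v'(x-1)+b\,v(x+k-1), &&1\le x\le T,\\ v'(x)&=\frac{[n-x]}{[k]}\,v'(T-1)+\frac{[x-T+1]}{[k]}\,v(n), &&T<x\le n.\end{aligned}\tag{2}$$

**Theorem 2.** For every state $\sigma$,

$$\operatorname{Var}f_{\sigma,O}=\frac1{6n^2}\sum_{i=1}^n\big(K^L\Delta_\sigma(K^L)^{\top}\big)(i-1,i).$$

Every $\Delta_\sigma(x,y)$ with $x<y$ appears with a nonnegative coefficient.

Thus the input matters only through the purities of its $n(n+1)/2$ intervals. To extract the scaling, put

$$\delta=\frac1\pi\int_0^\pi\frac{1+\cos q}{5-4\cos q}\,\kappa(q)^L\,dq,\qquad\text{which satisfies}\qquad\frac{r^{2L}}{13\sqrt L}\le\delta\le\frac{\sqrt3\,r^{2L}}{\sqrt L}.\tag{3}$$

Let $\gamma=\log(2/a)\in(2,\log5]$. Let $\chi=\max_x2^{S(\sigma_{(0,x]})}$, where $S$ is the von Neumann entropy. For an MPS, $\chi$ is at most the bond dimension.

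**Theorem 3.** The following hold with universal constants.

(a) For every $\sigma$,
$$\operatorname{Var}f_{\sigma,O}\le\frac{\delta}{6n}+\frac{2r^L}{3n^2}+\frac{2^{-n}}{3n}.$$

(b) If $n\ge14kL+4\log\chi$, then
$$\operatorname{Var}f_{\sigma,O}=\Omega\!\left(\frac{r^{2L}}{\chi^{2\gamma}\,n\sqrt L}+\frac{r^L}{\chi^{\gamma}\,n^2}\right).$$

(c) If $\sigma$ is a pure product state and $n\ge14kL$, then $\operatorname{Var}f_{\sigma,O}=\delta/(6n)+\mathcal O(r^L/n^2)$.

(d) For $L=1$ the exponent $2\gamma$ is optimal. For each $\chi\in\{2,4,8,\dots\}$ there are pure states with $\limsup_{n}n\operatorname{Var}f_{\sigma,O}=\mathcal O(r^2\chi^{-2\gamma})$.

In the range of (b), the last term of (a) is $\mathcal O(r^L/n^2)$. The two bounds therefore match whenever $\chi=\mathcal O(1)$, which includes unique gapped ground states of local chains [23]. The first term comes from the bulk. The second comes from the boundary and dominates once $r^{-L}\sqrt L\gtrsim n$. For $L=1$ one has $\delta=3/(4^k+2)$, so the product-state bound of [1] is asymptotically exact.

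Low entanglement is not necessary for trainability. The deciding quantity is

$$h(\sigma)=\max_{x<y}\,2^{x-y}\Delta_\sigma(x,y).$$

It is inverse polynomial exactly when some interval of length $\mathcal O(\log n)$ has inverse polynomial excess purity.

**Theorem 4.** For every $\sigma$,

$$\frac{4^{-kL}\,h(\sigma)^{4/3}}{6n^2}\le\operatorname{Var}f_{\sigma,O}\le\frac{h(\sigma)}{3n}.$$

Moreover:

- $\operatorname{Var}f_{\sigma,O}\ge1/\mathrm{poly}(n)$ if and only if $kL+\log(1/h(\sigma))=\mathcal O(\log n)$.
- $f_{\sigma,O}$ exhibits cost concentration if and only if $kL+\log(1/h(\sigma))=\Omega(n)$.

In particular, no inverse polynomial lower bound holds for all pure states. Bell pairs on qubits $j$ and $j+n/2$, for all $j\le n/2$, give $h(\sigma)\le2^{-n/2}$.

### From Cost Concentration to Barren Plateaus

Suppose each parameter $\theta$ enters its block as $Ve^{-i\theta H}V'$, where $H\neq\mathbb 1$ is a Pauli operator and $V$, $\theta$, $V'$ are independent. Call the parameter *one-sided* if at least one of $V,V'$ is a $2$-design, and *two-sided* if both are.

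**Definition 2.** An objective $f$ exhibits a *barren plateau* if $\operatorname{Var}\partial_\theta f=2^{-\Omega(n)}$ uniformly over one-sided parameters.

**Corollary 1.** Let $f$ be either objective. Every one-sided parameter has $\operatorname{Var}\partial_\theta f\le4\operatorname{Var}f$. If $\theta_1,\dots,\theta_T$ are two-sided parameters, one from each block of any fixed layer, then $\sum_t\operatorname{Var}\partial_{\theta_t}f\ge2\operatorname{Var}f$.

Hence the global objective always has a barren plateau. When every block has a two-sided parameter, the local objective has one if and only if $kL+\log(1/h(\sigma))=\Omega(n)$.

## 5 Classical Simulation Beyond Effective Subspaces

This section first determines when effective subspaces exist and then gives a simulation that does not need them.

### Effective Subspace

As in [1], we study $|0\rangle\langle0|_n$, whose light cone is the whole circuit. Its identity component does not evolve, so we consider $Z_n$. The informal definition in [1] asks that the evolved observable be mostly concentrated in a subspace of polynomial dimension. We make this precise as follows.

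**Definition 3.** Let

$$\operatorname{wt}(d)=\max_{\dim\mathcal V\le d}\ 2^{-n}\,\mathbb E\,\|\Pi_{\mathcal V}(C^\dagger Z_nC)\|_2^2,$$

where $\Pi_{\mathcal V}$ is the Hilbert–Schmidt projection onto a fixed operator subspace $\mathcal V$. An *effective subspace* exists if, for every constant $\epsilon>0$, some $d=\mathrm{poly}(n)$ has $\operatorname{wt}(d)\ge1-\epsilon$.

The subspace need not be spanned by Pauli operators.

**Theorem 5.** Let $1\le m<n$, $\beta=3/(4^k-1)$ and $u=\beta(k+m/L)$. Then

$$\operatorname{wt}(4^m)\ge1-\frac{L4^k}{2m},\qquad\text{and}\qquad\operatorname{wt}(d)\le\frac43\big(ue^{1-u}\big)^L+\frac d{4^m}\quad\text{if }u\le1 .$$

Consequently, an effective subspace exists if and only if $L4^k=\mathcal O(\log n)$. If $L4^k/\log n\to\infty$, then $\operatorname{wt}(d)\to0$ for every $d=\mathrm{poly}(n)$. In contrast, $\operatorname{Var}f_{\sigma,Z_n}\ge4^{-kL}/3$ for pure product $\sigma$ and $k<n$.

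For constant $k$ and $L$, this proves the observation of [1] that the weight lies on Pauli operators near the last qubit. For $L=1$ and $k=\lfloor\log n\rfloor$, however, the variance is at least $1/(3n^2)$, while every subspace of polynomial dimension holds only an $\mathcal O(n^{-2}\log n)$ fraction of the observable. So absence of cost concentration does not imply an effective subspace in the sense of Definition 3. The weaker statement that a small subspace holds an inverse polynomial fraction is not contradicted.

### Average-Case Simulation

**Theorem 6.** Let $0<\epsilon\le1/2$, and let $\sigma$, $k$ and $L$ be arbitrary. Random single-qubit Pauli measurements on at most $\epsilon^{-\log6}$ copies of $\sigma$, made before $\boldsymbol\theta$ is drawn, determine an estimator $\hat f$ with

$$\mathbb E\big(\hat f(\boldsymbol\theta)-f_{\sigma,O}(\boldsymbol\theta)\big)^2\le\frac\epsilon n .$$

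The expectation is over $\boldsymbol\theta$ and the measurements. Given the blocks, $\hat f(\boldsymbol\theta)$ can be evaluated classically in time $\mathrm{poly}(n,L,1/\epsilon)$.

Whenever the variance is inverse polynomial, polynomial resources therefore reduce the error to any inverse polynomial fraction of it.

## 6 Conclusion and Future Direction

The second moments of the multi-layer MPS ansatz are governed by a single $(n+1)\times(n+1)$ matrix. This yields the exact global exponent, the sharp order of the local variance, a trainability criterion for all inputs, and the threshold for effective subspaces.

All of these statements concern random initialization with exact $2$-design blocks. They do not show that training converges, and Theorem 6 does not control the error along an optimization trajectory. Those questions remain open, as does the optimal dependence on $\chi$ for $L>1$.

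## Appendix

We first fix some conventions.

- Only first and second moments occur, so we may take the blocks to be Haar random. The law of $C$ is then invariant under single-qubit unitaries applied at the output.
- For a random state $\tau$, put $\Phi(A)=\mathbb E\operatorname{tr}\tau_A^2$ and $\Delta=\mathbb E\Delta_\tau$. Their values after $l$ layers are $\Phi_l$ and $\Delta_l$.
- A *minor* is a $2\times2$ minor with rows and columns in increasing order. For antisymmetric $\Delta$, any matrix $Q$ and $x<y$, the entry $(Q\Delta Q^\top)(x,y)$ is the sum over $x'<y'$ of $\Delta(x',y')$ times the minor of $Q$ with rows $x,y$ and columns $x',y'$.
- $\partial A$ is the set of cuts $x$ such that exactly one of $x,x+1$ belongs to $A$. We call $\Phi$ *Pfaffian* if $\Phi(A)=\operatorname{Pf}M_{\partial A}$ for all $A$. Here $M$ is antisymmetric with $M(x,y)=\Phi((x,y])$ for $x<y$, and $M_B$ is its principal submatrix on $B$.

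Pure product states are Pfaffian, because an even-order antisymmetric matrix with ones above the diagonal has Pfaffian $1$.

**Lemma 1.** Apply an independent Haar gate to a set $G$ of $m$ qubits, and let $j=|A\cap G|$. The new purities are

$$\Phi'(A)=\frac{[m-j]}{[m]}\Phi(A\setminus G)+\frac{[j]}{[m]}\Phi(A\cup G).$$

*Proof.* The purity of $A$ is the expectation of the swap on two copies of $A$. Twirling on $G$ maps the swap of $A\cap G$ to $\alpha\mathbb 1+\alpha'\,\mathrm{SWAP}_G$. Taking traces against $\mathbb 1$ and $\mathrm{SWAP}_G$ gives $2^m\alpha+\alpha'=2^{m-j}$ and $\alpha+2^m\alpha'=2^j$. Solving gives the stated coefficients. ∎

**Lemma 2.** Let $G=(s,s+m]$. Let $K_G$ be the identity matrix, except that for $s<x<s+m$,

$$(K_Gv)(x)=\frac{[s+m-x]}{[m]}v(s)+\frac{[x-s]}{[m]}v(s+m).$$

Then $K_G$ fixes the vectors $(2^x)_x$ and $(2^{-x})_x$, and its minors are nonnegative. A Haar gate on $G$ maps $\Delta$ to $K_G\Delta K_G^\top$ and preserves the Pfaffian property.

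*Proof.* The displayed expression is the unique combination of $2^x$ and $2^{-x}$ that agrees with $v$ at $s$ and $s+m$. This gives the fixed vectors.

The maximally mixed state is invariant, so Lemma 1 also applies to $\Phi(A)-2^{-|A|}$. Take $A=(x,y]$, and call a cut *inside* if it lies strictly between $s$ and $s+m$.

- If neither $x$ nor $y$ is inside, nothing changes.
- If exactly one is inside, Lemma 1 is the action of $K_G$ on that variable.
- If both are inside, Lemma 1 gives $\frac{[y-x]}{[m]}\Delta(s,s+m)$. This equals $(K_G\Delta K_G^\top)(x,y)$ by the identity $[m-u][v]-[u][m-v]=[m][v-u]$, with $u=x-s$ and $v=y-s$.

The same three cases show that every minor has the form $[j]/[m]$ with $0\le j\le m$.

For the Pfaffian property, first let $G=\{z,z+1\}$, and index $\Phi$ by $B=\partial A$. If $z\notin B$, neither $\Phi(B)$ nor $M_B$ changes. If $z\in B$, Lemma 1 reads

$$\Phi'(B)=\tfrac25\big(\Phi(B\triangle\{z,z+1\})+\Phi(B\triangle\{z,z-1\})\big).\tag{4}$$

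Applied to two-element sets, (4) shows that the off-diagonal part of row $z$ of $M'$ is $\frac25(v_++v_-)$, where $v_\pm(y)=M(z\pm1,y)\pm\mathbf 1_{y=z\pm1}$. The Pfaffian is linear in the row and column indexed by $z$. Substitute $v_\pm$ for that row.

- If $z\pm1\notin B$, the resulting matrix is $M_{B\triangle\{z,z\pm1\}}$.
- If $z\pm1\in B$, the term $M(z\pm1,\cdot)$ duplicates a row and contributes $0$. The indicator places $+1$ just above the diagonal and contributes $\operatorname{Pf}M_{B\setminus\{z,z\pm1\}}$.

Hence $\operatorname{Pf}M'_B$ equals the right side of (4).

For larger $G$, note that two-copy twirls are orthogonal projections. Repeated sweeps of nearest-neighbour twirls within $G$ therefore converge to the projection onto their common fixed space. Nearest-neighbour gates generate $U(2^m)$, so this limit is the twirl on $G$. The Pfaffian identities pass to the limit. ∎

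Define a kernel on $\mathbb Z$ by $K_\infty(x,x+k-1-g)=ba^g$ for $g\ge0$, with all other entries zero. Its rows sum to $r$. Let $w_i(x,y)$ be the minor of $K^L$ with rows $i-1,i$ and columns $x<y$.

**Lemma 3.** One layer maps $\Delta$ to $K\Delta K^\top$, and the entries and minors of $K$ are nonnegative. Rows $0$ and $n$ of $K$ are those of the identity. For $0<x,y<n$,

$$K(x,y)=\omega(x)K_\infty(x,y)\mathbf 1_{y\ge k},\qquad K(x,0)=\omega(x)a^x,\tag{5}$$

where $0\le\omega\le1$ and $\omega(x)=1$ for $x\le T$. Furthermore,

$$\sum_yK^L(x,y)2^{\pm(y-x)}=1,\qquad\sum_{0<y<n}K^L(x,y)\le r^L,\tag{6}$$

$$0\le w_i(x,y)\le K^L(i-1,x)K^L(i,y),\qquad\sum_{x<y}w_i(x,y)2^{y-x}\le2.\tag{7}$$

Finally, for $i\le T$ and $y=i+k-1$,

$$\Delta_{l+1}(i-1,i)=ba^{i-1}\Delta_l(0,y)+b^2\sum_{\ell=1}^{i-1}a^{\ell-1}\Delta_l(y-\ell,y).\tag{8}$$

*Proof.* Apply the matrices $K_G$ of the successive blocks to a vector. Block $t$ changes only entries $t,\dots,t+k-2$. For $x\le T$, entry $x$ is last changed by block $x$. At that moment entry $x-1$ is final and entry $x+k-1$ is untouched. The last block determines the entries beyond $T$. This gives (2), so $K$ is the product of the $K_G$. Its minors are nonnegative by Cauchy–Binet.

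Unrolling (2) gives (5), with $\omega(T-1+j)=a^{-j}[k-j]/[k]$ for $j\ge1$. This is at most $1$ because $[j-1]/[j]$ increases with $j$.

The first part of (6) expresses the two fixed vectors. The second follows from (5), since $0$ and $n$ are absorbing. The first part of (7) follows from nonnegativity of minors and entries, and the second then follows from (6).

Row $i$ of $K$ is $a$ times row $i-1$ plus $b$ times the unit vector at $y$. By antisymmetry, $\Delta_{l+1}(i-1,i)=b\sum_xK(i-1,x)\Delta_l(x,y)$, which is (8). ∎

We will use the following elementary integrals, valid for integers $\ell\ge1$:

$$\frac1\pi\int_0^\pi F(q)\sin(\ell q)\,dq=\begin{cases}1,&F=\cot(q/2),\\(-1)^{\ell+1},&F=\tan(q/2),\\2^{-\ell},&F=4\sin q/(5-4\cos q).\end{cases}\tag{9}$$

**Lemma 4.** Let $\Delta^\circ$ be antisymmetric on $\mathbb Z$, with $\Delta^\circ(x,y)=1-2^{x-y}$ for $x\le y$. Let $\xi_l$ and $\zeta_l$ be independent walks with transition kernel $K_\infty/r$.

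(i) We have
$$\big(K_\infty^L\Delta^\circ(K_\infty^L)^\top\big)(x,y)=\frac1\pi\int_0^\pi\frac{\cot(q/2)\,\kappa(q)^L}{5-4\cos q}\sin((y-x)q)\,dq .$$
For $y=x+1$ this equals $\delta$, and the bounds in (3) hold.

(ii) The minor of $K_\infty$ with rows $x<y$ and columns $x'<y'$ is $K_\infty(x,x')K_\infty(y,y')\mathbf 1_{y'\ge x+k}$. Hence, if $\zeta_0=\xi_0+1$ and $\mathcal N=\{\zeta_l\ge\xi_{l-1}+k\text{ for }1\le l\le L\}$, then
$$\delta=r^{2L}\,\mathbb E\big[\mathbf 1_{\mathcal N}\,\Delta^\circ(\xi_L,\zeta_L)\big].$$

(iii) For $j\ge1$, we have $\Pr[\min_l\xi_l\le\xi_0-j]\le(2/3)^j$.

*Proof.* (i) The case $L=0$ is the first line of (9) minus the third. Applying $K_\infty$ in both variables multiplies $\sin((y-x)q)$ by $|b/(1-ae^{iq})|^2=\kappa(q)$. Sums and integrals may be exchanged because $|\cot(q/2)\sin(\ell q)|\le2|\ell|$ and the kernel has geometric tails.

For (3), write $r^2/\kappa(q)=1+2a(1-\cos q)/(1-a)^2$. This lies between $1+q^2/3$ and $1+2q^2$. The prefactor $(1+\cos q)/(5-4\cos q)$ is at most $2$, and $(1+q^2/3)^{-L}\le(1+Lq^2/3)^{-1}$. Integrating gives the upper bound. On $0\le q\le1/(2\sqrt L)$, the prefactor is at least $1$ and $(1+2q^2)^{-L}\ge1/2$. Hence $\delta\ge r^{2L}/(4\pi\sqrt L)$.

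(ii) If $y'\ge x+k$, then $K_\infty(x,y')=0$. Otherwise all four entries are nonzero and the two products in the minor are equal. Cauchy–Binet gives the formula for $\delta$.

(iii) We have $\mathbb E(2/3)^{\xi_1-\xi_0}=(2/3)^{k-1}(1-a)/(1-3a/2)$. This equals $1$ for $k=2$ and is at most $8/9$ for $k\ge3$. Apply the maximal inequality to the nonnegative supermartingale $(2/3)^{\xi_l}$. ∎

### Proof of Theorem 1

The mean of $f$ is $2^{-n}$. A single-qubit twirl maps $|0\rangle\langle0|^{\otimes2}$ to $(\mathbb 1+\mathrm{SWAP})/6$, so

$$\mathbb Ef^2=6^{-n}\sum_{A\subseteq(0,n]}\Phi_L(A).\tag{10}$$

**(a)** By Lemma 1, the right side is a nonnegative combination of input purities. It is largest when they all equal $1$. Conditioning on the first $L-1$ layers then shows $V_{n,k,L}\le V_{n,k,1}$.

Take $L=1$, a pure product input, and $N=2^k$. Project qubit $t$ onto $|0\rangle$ immediately after block $t<T$, and project the last $k$ qubits after block $T$. Then $f$ is the product of the conditional success probabilities. Given the earlier blocks and successes, each block receives a pure state and outputs a Haar-random one. A projector of rank $D$ has second moment $D(D+1)/(N(N+1))$ in such a state. There are $n-k$ factors with $D=N/2$ and one with $D=1$, which gives the formula. The last inequality uses $(N+2)/(4(N+1))\le3/10$.

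**(b)** Take the input $|\mathbf 0\rangle$ and put $R=(k-1)L$. Let $m=2p-1$ be the odd number in $\{n-R-2,\,n-R-1\}$.

*Removing the boundaries.* For disjoint sets $A$ and $A'$, averaging over Pauli operators on $A'$ gives $\tau_{A\cup A'}\le2^{|A'|}\tau_A\otimes\mathbb 1$. Hence $\Phi(A\cup A')\le2^{|A'|}\Phi(A)$. Restricting the sum in (10) to $A\subseteq(0,m]$ therefore changes it by a factor of at most $3^{R+2}$.

Now extend the chain and the ansatz by $j$ qubits to the left, also in state $|0\rangle$. Give block $t$ of layer $l$ the index $t+(k-1)(l-1)$. If two blocks overlap, the earlier one has index no larger than the later one. In both circuits we may therefore apply all blocks of index at most $(k-1)(L-1)$ first.

Those blocks touch no qubit beyond $R$, so afterwards every purity within $(0,n]$ lies in $[2^{-R},1]$. The remaining blocks act within $(0,n]$ and are the same in both circuits. By the positivity in Lemma 1, the extension changes each $\Phi_L(A)$ by a factor of at most $2^R$, uniformly in $j$.

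Let $j\to\infty$. Since $m+R<n$, equations (5) and (6) show that rows $0,\dots,m$ of the extended $K^L$ converge in $\ell^1$ to those of $K_\infty^L$. The map $A\mapsto\partial A$ is a bijection from subsets of $(0,m]$ to even subsets of $\{0,\dots,m\}$. By Lemmas 2 and 4(i) and by (9), the sum in (10) is within a factor depending only on $k$ and $L$ of

$$\mathcal Z_p=\sum_{\substack{B\subseteq\{0,\dots,m\}\\|B|\text{ even}}}\operatorname{Pf}M_B,\qquad M(x,y)=\frac1\pi\int_0^\pi\frac{4\sin q+\cot(q/2)\kappa(q)^L}{5-4\cos q}\sin((y-x)q)\,dq .$$

*Reduction to a Gram determinant.* Let $J$ be antisymmetric with $J(x,y)=(-1)^{x+y+1}$ for $x<y$. Put $\varepsilon(B)=(-1)^{|B|/2+\sum_{x\in B}x}$. The Pfaffian summation formula [24] states that

$$\operatorname{Pf}(M+J)=\sum_{|B|\text{ even}}\varepsilon(B)\operatorname{Pf}M_B\operatorname{Pf}J_{B^c}.$$

Here $\operatorname{Pf}J_{B^c}=\varepsilon(B^c)$ and $\varepsilon(B)\varepsilon(B^c)=(-1)^{p+p(2p-1)}=1$. So $\mathcal Z_p=\operatorname{Pf}(M+J)$. By (9), $(M+J)(x,y)=t_{y-x}$, where

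$$t_\ell=\frac1\pi\int_0^\pi\Psi(q)\frac{\sin\ell q}{\sin q}\,dq,\qquad\Psi(q)=\frac{9(1-\cos q)+(1+\cos q)\kappa(q)^L}{5-4\cos q}.$$

The weight $\Psi$ is continuous and strictly positive. Gordon's identity [25] states that, when $t_{-\ell}=-t_\ell$,

$$\operatorname{Pf}(t_{y-x})_{x,y=0}^{2p-1}=\det\big(t_{|i-j|+1}+t_{|i-j|+3}+\dots+t_{i+j-1}\big)_{i,j=1}^p .$$

Summing the sines gives

$$\mathcal Z_p=\det\left(\frac1\pi\int_0^\pi\frac{\sin iq}{\sin q}\,\frac{\sin jq}{\sin q}\,\Psi(q)\,dq\right)_{i,j=1}^p .$$

*The limit.* The function $\sin(iq)/\sin q$ is a monic polynomial of degree $i-1$ in $2\cos q$. Hence $\mathcal Z_p=\mu_0\cdots\mu_{p-1}$, where $\mu_i$ is the minimum of $\frac1\pi\int_0^\pi Q(2\cos q)^2\Psi\,dq$ over monic $Q$ of degree $i$. For a positive continuous weight, Szegő's theorem [26] gives $\mu_i\to2\exp\big(\frac1\pi\int_0^\pi\ln\Psi\,dq\big)$.

Factor $\Psi=\frac{9(1-\cos q)}{5-4\cos q}\big(1+\frac19\cot^2(q/2)\kappa^L\big)$. The means of $\ln(1-\cos q)$ and $\ln(5-4\cos q)$ on $[0,\pi]$ are $-\ln2$ and $\ln4$. Thus $\mu_i\to\frac94e^{2\varphi}$. Since $p/n\to1/2$, equation (10) gives $(\mathbb Ef^2)^{1/n}\to e^\varphi/4$. As $\varphi>0$, subtracting $4^{-n}$ does not change the limit. ∎

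### Proof of Theorem 2

Let $\tau=C\sigma C^\dagger$. Applying $X_i$ at the output negates $\langle Z_i\rangle_\tau$ and fixes $\langle Z_j\rangle_\tau$ for $j\ne i$. These variables are therefore centred and uncorrelated. Invariance under single-qubit rotations and (1) give

$$\mathbb E\langle Z_i\rangle_\tau^2=\tfrac23\Delta_L(i-1,i)=\tfrac23\sum_{x<y}w_i(x,y)\Delta_\sigma(x,y).\tag{11}$$

The second equality and the bound $w_i\ge0$ come from Lemma 3. Sum over $i$ and divide by $4n^2$. ∎

### Proof of Theorem 3

Write $\Sigma=\sum_i\Delta_L(i-1,i)=6n^2\operatorname{Var}f_{\sigma,O}$.

**(a)** Use $\Delta_\sigma(x,y)\le\Delta^\circ(x,y)\le1$ for $x<y$, and split the sum in (11) into four parts.

- For $0<x<y<n$, equation (5) and Cauchy–Binet bound $w_i(x,y)$ by the corresponding minor of $K_\infty^L$. These terms total at most $\delta$.
- For $x=0$ and $y<n$, equations (6) and (7) give a total of at most $2^{1-i}r^L$.
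- For $x>0$ and $y=n$, they give at most $2^{i-n}r^L$.
- For $x=0$ and $y=n$, they give at most $2^{1-n}$.

Summing over $i$ yields $\Sigma\le n\delta+4r^L+n2^{1-n}$.

**(b)** Let $k<i\le n-1-(k-1)L$, and start the walks at $(\xi_0,\zeta_0)=(i-1,i)$. They stay below $n$ up to time $L$ and below $T$ up to time $L-1$. By (5), the minors of $K$ and $K_\infty$ agree along paths with $\min_{l\le L}\xi_l\ge k$. All other Cauchy–Binet terms are nonnegative, so

$$\Delta_L(i-1,i)\ge r^{2L}\,\mathbb E\big[\mathbf 1_{\mathcal N}\,\mathbf 1_{\min\xi_l\ge k}\,\Delta_\sigma(\xi_L,\zeta_L)\big].\tag{12}$$

Purity is at least $2^{-S}$. The Araki–Lieb inequality gives $S(\sigma_{(x,y]})\le S(\sigma_{(0,x]})+S(\sigma_{(0,y]})$. Therefore

$$\Delta_\sigma(x,y)\ge\chi^{-2}-2^{x-y},\qquad\Delta_\sigma(0,y)\ge\chi^{-1}-2^{-y}.\tag{13}$$

*Bulk term.* Lemma 4 gives $\Pr\mathcal N\ge1/(13\sqrt L)$. Since $(2/3)^{9L}\le1/(26\sqrt L)$, the event $\mathcal N\cap\{\min\xi_l\ge i-9L\}$ has probability at least $1/(26\sqrt L)$.

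Put $m=\lceil2\log\chi\rceil$. In each pair of paths in this event, replace $\xi_l$ by $\xi_l-m$ for all $l\ge1$. This map is injective, multiplies probabilities by $a^m$, and preserves $\mathcal N$. It also ensures $\zeta_L-\xi_L\ge m+1$, so that (13) gives $\Delta_\sigma(\xi_L,\zeta_L)\ge\chi^{-2}/2$. For $k+9L+m\le i\le n-1-(k-1)L$, equation (12) now gives

$$\Delta_L(i-1,i)\ge\frac{r^{2L}a^m}{52\chi^2\sqrt L}\ge\frac{r^{2L}}{130\,\chi^{2\gamma}\sqrt L}.$$

The hypothesis on $n$ leaves at least $n/2$ such values of $i$.

*Boundary term.* Take $i=\lceil\log\chi\rceil+1$ and $y=i+k-1$. Row $0$ of $K$ is a unit vector, so (8) gives

$$\Delta_L(i-1,i)\ge ba^{i-1}\sum_{y'}K^{L-1}(y,y')\Delta_\sigma(0,y').$$

By Lemma 4(iii), a walk from $y$ never drops below $y$ with probability at least $1/3$. Such paths stay within $\{k,\dots,n-1\}$ for $L-1$ steps and have the same weight under $K$ and $K_\infty$. They end where $\Delta_\sigma(0,y')\ge1/(2\chi)$. Since $b\ge r/2$, we obtain

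$$\Sigma\ge\frac{a^{i-1}r^L}{12\chi}\ge\frac{r^L}{30\chi^\gamma}.$$

Averaging the two lower bounds on $\Sigma$ proves (b).

**(c)** Here $\Delta_\sigma=\Delta^\circ$. By Lemma 4(ii) and (iii), the right side of (12) is at least $\delta-r^{2L}(2/3)^{i-k}$. Hence $\Sigma\ge(n-2kL)\delta-2r^{2L}$. Combine this with (a), using $kLr^L=\mathcal O(1)$ and $n2^{-n}=\mathcal O(r^L)$.

**(d)** Write $\chi=2^{m+1}$. For each odd $x\le n-2m-1$, place a Bell pair on qubits $x$ and $x+2m+1$. Put the other qubits in $|0\rangle$. Every cut is crossed by at most $m+1$ pairs, and every cut away from the ends by $m$ or $m+1$ pairs.

Consider an interval farther than $2m+1$ from both ends. If its length is at most $2m+1$, it is maximally mixed. Otherwise it contains exactly one half of at least $2m$ pairs, so its purity is at most $4^{-m}$. Such intervals contribute to (8) at most

$$b^24^{-m}\sum_{\ell\ge2m+2}a^{\ell-1}\le r^2(a/2)^{2m}\le25\,r^2\chi^{-2\gamma}.$$

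The remaining intervals, and the indices $i>T$, contribute $\mathcal O(m+k)$ to $\Sigma$ in total, because the coefficients in (8) decay geometrically. Divide by $6n$ and let $n\to\infty$. ∎

### Proof of Theorem 4

Insert $\Delta_\sigma(x,y)\le2^{y-x}h(\sigma)$ into (11). By (7), $\Delta_L(i-1,i)\le2h(\sigma)$, which gives the upper bound.

For the lower bound, put $\eta_l=\max_{x<y}a^{y-x-1}\Delta_l(x,y)$. We claim that

$$\eta_{l+1}\ge\max_i\Delta_{l+1}(i-1,i)\ge b^2\eta_l .$$

The first inequality is immediate. For the second, fix $x<y$ and put $\ell=y-x$.

If $x\ge k$, then $b^2a^{\ell-1}\Delta_l(x,y)$ is a term of (8) for $i=y-k+1$.

If $x<k$, put $y'=\max(y,k)$ and $i=y'-k+1$. Then $i\le\ell$ and $y'-\ell\le k-1$. The Pauli sum in (1) can only grow when the interval is enlarged, so

$$\Delta_l(0,y')\ge2^{\ell-y'}\Delta_l(x,y)\ge b\,\Delta_l(x,y).$$

The first term of (8) is then at least $b^2a^{\ell-1}\Delta_l(x,y)$. This proves the claim.

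Iterating gives $\Sigma\ge b^{2L}\eta_0\ge4^{-kL}\eta_0$. Since $a\ge2/5>2^{-4/3}$ and $\Delta_\sigma\le1$, we have $\eta_0\ge h(\sigma)^{4/3}$.

Both equivalences follow from these two bounds together with Theorem 3(a), which gives $\operatorname{Var}f_{\sigma,O}\le2^{-kL/4}+2^{-n}$. ∎

### Proof of Corollary 1

Since $H^2=\mathbb 1$, we have $\partial_\theta f=f(\theta+\pi/4)-f(\theta-\pi/4)$. For a one-sided parameter, each shifted block is still a $2$-design. Both terms thus have the mean and variance of $f$, which gives the upper bound.

Now let the parameter be two-sided, and condition on the other blocks. Put $N=2^k$, and let $\operatorname{Ad}(U)$ be the matrix of conjugation by $U$ on the $N^2-1$ non-identity Pauli operators. For a $2$-design, Schur orthogonality shows that its entries are centred and uncorrelated, with variance $1/(N^2-1)$.

As a function of the block, $f$ is a constant plus $\operatorname{tr}(F^\top\operatorname{Ad}(U))$ for some real matrix $F$. So $\operatorname{Var}_Uf=\|F\|_2^2/(N^2-1)$. Moreover,

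$$\partial_\theta f=\operatorname{tr}\big(F^\top\operatorname{Ad}(V)\,\Gamma\operatorname{Ad}(e^{-i\theta H}V')\big),$$

where $\Gamma$ represents the commutator map $-i[H,\cdot\,]$. Exactly $N^2/2$ Pauli operators anticommute with $H$, so $\|\Gamma\|_2^2=2N^2$. Hence

$$\mathbb E(\partial_\theta f)^2=\frac{2N^2\|F\|_2^2}{(N^2-1)^2}\ge2\operatorname{Var}_Uf .$$

Averaging over one whole layer maps every state to the maximally mixed state. The mean of $f$ given the other layers is therefore constant. The Efron–Stein inequality, applied within that layer, gives $\operatorname{Var}f\le\sum_t\mathbb E\operatorname{Var}_{U_t}f$. This proves the lower bound. The statements about barren plateaus follow from Theorems 1 and 4. ∎

The last two proofs use the expansion $C^\dagger Z_iC=\sum_{P\ne\mathbb 1}c_{i,P}P$.

**Lemma 5.** The coefficients $c_{i,P}$ are pairwise orthogonal in $L^2$. Their second moments are

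$$p_i(P)=\mathbb Ec_{i,P}^2=\frac23\sum_{(x,y]\supseteq\operatorname{supp}P}2^{x-y}w_i(x,y),\qquad\text{and}\qquad\sum_Pp_i(P)=1 .$$

*Proof.* For $i\ne j$, use the sign change from the proof of Theorem 2. For $i=j$, substitute (1) into (11). Both sides become quadratic forms in $(\langle P\rangle_\sigma)_{P\ne\mathbb 1}$. They agree on all mixed states, hence on a neighbourhood of zero, so their coefficients agree. The normalization is $\sum_Pc_{i,P}^2=1$. ∎

### Proof of Theorem 5

Row $n$ of $K^L$ is a unit vector. Hence $w_n(x,n)=K^L(n-1,x)$ for $x<n$, and all other $w_n$ vanish. By Lemma 5, $p_n$ is a mixture of the uniform distributions on the $4^\ell-1$ non-identity Pauli operators of the last $\ell$ qubits. The mixture weights are

$$\nu(\ell)=\tfrac23[\ell]\,K^L(n-1,n-\ell)\le\tfrac43\tilde K^L(n-1,n-\ell),\qquad\tilde K(x,y)=2^{x-y}K(x,y).$$

The matrix $\tilde K$ is stochastic by (6). We have $2a=1-\beta$ and $2^{1-k}b=\beta$. So for $0<x<n$, equation (5) gives two bounds:

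- A step to an interior cut $x+k-1-g$ requires $0\le g<x$ and has probability at most $\beta(1-\beta)^g$.
- A step to $0$ has probability at most $(1-\beta)^x$.

*Lower bound.* One step moves left by at least $j\ge1$ with probability at most $(1-\beta)^j$. The expected total leftward movement in $L$ steps is thus at most $L/\beta$. Markov's inequality gives

$$\sum_{\ell>m}\nu(\ell)\le\frac{4L}{3\beta m}\le\frac{L4^k}{2m}.$$

Take $\mathcal V$ to be the operators on the last $m$ qubits.

*Upper bound.* By Lemma 5, a subspace $\mathcal V$ captures the weight $\sum_Pp_n(P)v_P$, where $v_P=2^{-n}\|\Pi_{\mathcal V}P\|_2^2$. We have $0\le v_P\le1$ and $\sum_Pv_P\le d$. The components with $\ell>m$ therefore contribute at most $d/4^m$.

A path ending at $n-\ell$ with $1\le\ell\le m$ visits only interior cuts. Its steps satisfy $\sum_l(g_l+1)=\ell-1+kL\le m+kL$. View $g_l+1$ as the waiting time for a success of probability $\beta$. The Chernoff bound gives

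$$\sum_{\ell\le m}\nu(\ell)\le\tfrac43\Pr\big[\operatorname{Bin}(m+kL,\beta)\ge L\big]\le\tfrac43\big(ue^{1-u}\big)^L .$$

*The threshold.* If $L4^k=\mathcal O(\log n)$, choose $m=\lceil L4^k/\epsilon\rceil$. If $L4^k/\log n\to\infty$ and $d=\mathrm{poly}(n)$, choose $m=\lceil\frac12\log(n^2d)\rceil$. Then $u=\beta k+o(1)$, where $\beta k\le2/5$ always and $\beta k\to0$ as $k\to\infty$. Since $\max(k,L)\to\infty$, the upper bound tends to $0$. If $L4^k/\log n$ is merely unbounded, apply this argument along a subsequence.

Finally, for $k<n$, equation (2) gives $K(n-1,n-1)=b^2$. For a pure product input, (11) then gives $\operatorname{Var}f_{\sigma,Z_n}\ge\frac23\cdot b^{2L}\cdot\frac12\ge4^{-kL}/3$. ∎

### Proof of Theorem 6

Put $\ell=\lfloor\log(1/\epsilon)\rfloor$. Let $\mathbb P^{(\ell)}$ be the set of non-identity Pauli operators supported within some interval of length at most $\ell$. It has at most $n4^\ell$ elements.

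Random Pauli measurements on $6^\ell$ copies give unbiased estimates $\hat s_P$ of $\langle P\rangle_\sigma$ with variance at most $3^{|\operatorname{supp}P|}/6^\ell$ [27]. On $\mathbb P^{(\ell)}$ this is at most $2^{-\ell}$. Define

$$\hat f=\frac12+\frac1{2n}\sum_{i=1}^n\sum_{P\in\mathbb P^{(\ell)}}c_{i,P}\,\hat s_P .$$

The data are independent of $\boldsymbol\theta$, so Lemma 5 gives

$$\mathbb E(\hat f-f)^2=\frac1{4n^2}\sum_i\Bigg(\sum_{P\in\mathbb P^{(\ell)}}p_i(P)\operatorname{Var}\hat s_P+\sum_{P\notin\mathbb P^{(\ell)}}p_i(P)\langle P\rangle_\sigma^2\Bigg).$$

The first inner sum is at most $2^{-\ell}$. By (1) and (7), the second is at most

$$\frac23\sum_{y-x>\ell}w_i(x,y)\Delta_\sigma(x,y)\le\frac23\,2^{-\ell}.$$

The total is at most $2^{-\ell}/(2n)\le\epsilon/n$.

It remains to bound the running time. There are three cases.

- **$r^L>\epsilon$.** Then $2^{kL}<\epsilon^{-4}$. Assign block $t$ to site $t$. At most $2(k-1)$ wires of a layer cross any cut, so $C$ is a matrix product operator of bond dimension at most $4^{kL}$. Each $c_{i,P}=2^{-n}\operatorname{tr}(PC^\dagger Z_iC)$ can be contracted in time $n2^{\mathcal O(kL)}=\mathrm{poly}(n,1/\epsilon)$.
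- **$2^{-n}>\epsilon$.** Dense matrix multiplication computes the coefficients in time $\mathrm{poly}(L,1/\epsilon)$.
- **Neither holds.** Use the constant estimator $\hat f=1/2$ instead. Its mean squared error is $\operatorname{Var}f_{\sigma,O}$, which is at most $\epsilon/n$ by Theorem 3(a) and (3). ∎
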